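\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\numberwithin{definition}{section}
\numberwithin{lemma}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Hi}{\mathcal H}
\title{A Short Proof of Fontes' Theorem on Parabolic Initial-Boundary Value Problems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}
We give a short proof of a theorem of Fontes \cite{F2} on the problem
\begin{subequations}\label{intro}
\begin{align}
\partial_t u-\nabla\cdot A(x,t,\nabla u)&=f
\quad\mbox{in $Q_+=\Omega\times\R_+$},\\
u&=g\quad\mbox{on $(\Omega\times\{0\})\cup(\partial\Omega\times\R_+)$}.
\end{align}
\end{subequations}
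The set $\Omega\subset\R^n$ is bounded and open, and $\nabla$ acts in the space
variables. The field $A$ is monotone with $p$-growth, $1<p<\infty$, the standard
example being $A=|\nabla u|^{p-2}\nabla u$. The theorem states that (\ref{intro})
has exactly one solution for every $g$ in a space $X^{1,1/2}(Q_+)$ and every
$f$ in a dual space $B^{1,1/2}_{0,\cdot}(Q_+)^*$. These spaces measure one
space derivative in $L^p$ and half a time derivative in $L^2$. It is Theorem 4.8
in the arXiv version of \cite{F2}, whose numbering we follow, and
Theorem \ref{th:main} below.

The proof in \cite{F2}, the only one we know of, quotes a solvability theorem
for homogeneous data from \cite{F1}. To apply it, Fontes develops a fractional
calculus on half-cylinders, proves cut-off estimates and density theorems for
test functions (Section 3 and Theorem 4.1 there), and identifies two spaces of
source terms (Lemma 4.7). He then shows that the functions with zero initial
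data are dense in the test space (Lemma 4.8), so that $\partial_t g$ extends in
a unique way to a functional on that space.

We need none of these results. We take any extension of $f-\partial_t g$ that
vanishes for $t<0$, and solve the equation for $u-g$ on the whole time axis. Two
things are then left to prove: that this solution vanishes for $t<0$, and that
(\ref{intro}) has no other solution. Both follow from one observation
(Lemma \ref{lem:vanish}). If $\partial_t z=\nabla\cdot G$ with
$G\cdot\nabla z\ge0$, and $z$ has zero lateral values, then
\[
t\mapsto\int_\Omega\big(\sqrt{1+z^2}-1\big)\,dx
\]
is non-increasing. Unlike the usual energy, this quantity is finite for every
$p$, and no fractional derivative is needed to differentiate it. Beyond basic
real and functional analysis, the whole proof uses only M.~Riesz' theorem on the
Hilbert transform and the Browder--Minty theorem.

The individual devices are not new. Testing with the Hilbert transform of the
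solution goes back to Kaplan \cite{K}, and its use for monotone operators to
Fontes. In particular Theorem \ref{th:whole} is in substance due to him; we rely
here on the account of \cite{F1} given in \cite{F2}, and include a full proof.
Subtracting $g$ and shifting $A$ is also taken from \cite{F2}. Auscher and Egert
\cite{AE} and Auscher and Baadi \cite{AB} solve linear Cauchy problems by
restriction from the whole axis. Testing with a bounded function of the solution
is standard in the $L^1$ theory, see \cite{AL,BM}. Our contribution is to let this
last device replace the theory of function spaces on the half-cylinder.

We do not use the smoothness of $\partial\Omega$ or the strict monotonicity of
$A$, both of which are assumed in \cite{F2}. The further results of that paper
on traces and on the structure of $X^{1,1/2}(Q_+)$ are neither used nor reproved.

\section{Some analytical background.}
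Functions are real valued, $p'=p/(p-1)$, $Q=\Omega\times\R$ and
$Q_-=\Omega\times(-\infty,0)$. We use the following two classical theorems.

\medskip
{\bf M. Riesz \cite{R}.} The Hilbert transform $\Hi$, that is, the Fourier
multiplier with symbol $-i\,\mathrm{sgn}\,\tau$, is bounded on $L^q(\R)$ for
$1<q<\infty$.

\medskip
{\bf Browder--Minty \cite[Theorem 26.A]{Z}.} Let $V$ be a real, separable,
reflexive Banach space. Suppose that $M:V\to V^*$ is monotone
($\langle Mu-Mv,u-v\rangle\ge0$), hemicontinuous
($s\mapsto\langle M(u+sv),\phi\rangle$ is continuous) and coercive
($\langle Mu,u\rangle/\|u\|\to\infty$ as $\|u\|\to\infty$). Then $M$ is onto.

\medskip
The test functions and spaces are those of \cite{F2}. Let $\F=\F_{0,\cdot}(Q)$
consist of the smooth functions on $Q$ that are supported in $K\times\R$ for
some compact $K\subset\Omega$ and belong, with all their derivatives, to
$L^q(Q)$ for every $q\in(1,\infty)$. Write $\hat\Phi(x,\tau)=\int\Phi(x,t)
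e^{-2\pi it\tau}dt$. We let $\Hi$ act in $t$, and denote by $\partial_\pm^{1/2}$
the mutually adjoint multipliers with symbols $(\pm2\pi i\tau)^{1/2}$.
These three operators map $\F$ into itself. For $\Hi$ this follows from Riesz'
theorem, and for $\partial_\pm^{1/2}$ from the formula
\[
\partial_\pm^{1/2}\Phi(x,t)=\frac1{2\sqrt\pi}\int_0^\infty
\frac{\Phi(x,t)-\Phi(x,t\mp s)}{s^{3/2}}\,ds,
\]
which gives $\|\partial_\pm^{1/2}\Phi\|_q\le C(\|\Phi\|_q+\|\partial_t\Phi\|_q)$.

\begin{definition}
A function $u\in L^p(Q)$ belongs to $B^{1,1/2}_{\cdot,\cdot}(Q)$ if
$\nabla u\in L^p(Q)$ and there is a function $\partial_-^{1/2}u\in L^2(Q)$ with
\begin{equation}\label{eq:half}
\iint_Q u\,\partial_+^{1/2}\Phi=\iint_Q(\partial_-^{1/2}u)\,\Phi,
\quad\Phi\in\F.
\end{equation}
We put $[u]=\|\partial_-^{1/2}u\|_2$ and use the norm
$\|u\|_p+\|\nabla u\|_p+[u]$. The closure of $\F$ in this space is denoted
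$E=B^{1,1/2}_{0,\cdot}(Q)$.
\end{definition}

The map $w\mapsto(w,\nabla w,\partial_-^{1/2}w)$ identifies $E$ with a closed
subspace of $(L^p)^{n+1}\times L^2$, so $E$ is separable and reflexive. By
Poincar\'e's inequality we may norm it by $\|w\|_E=\|\nabla w\|_p+[w]$.

\begin{lemma}\label{lem:basic}
For $u\in B^{1,1/2}_{\cdot,\cdot}(Q)$, the functional
$\Phi\mapsto-\iint_Qu\,\partial_t\Phi$ on $\F$ extends to an element $Su\in E^*$
with $|\langle Su,\phi\rangle|\le[u][\phi]$. The operator $\Hi$ extends to $E$,
and for $w\in E$ we have
\begin{gather}
[\Hi w]=[w],\qquad\|\nabla\Hi w\|_p\le C\|\nabla w\|_p,\label{eq:H}\\
\langle Sw,w\rangle=0,\qquad\langle Sw,\Hi w\rangle=-[w]^2,\label{eq:S}\\
\iiint_{\Omega\times\R\times\R}\frac{|w(x,t)-w(x,s)|^2}{|t-s|^2}\,dx\,ds\,dt
\le2\pi[w]^2.\label{eq:diff}
\end{gather}
\end{lemma}
{\bf Proof.}
For $\Phi\in\F$ we have $\partial_t\Phi=\partial_+^{1/2}\partial_+^{1/2}\Phi$
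and, by Plancherel's theorem,
\[
\|\partial_+^{1/2}\Phi\|_2^2=[\Phi]^2=\iint2\pi|\tau|\,|\hat\Phi|^2\,dx\,d\tau .
\]
So (\ref{eq:half}), applied to $\partial_+^{1/2}\Phi$, gives
$|\iint u\,\partial_t\Phi|\le[u][\Phi]$.

For $w\in\F$, the inequality in (\ref{eq:H}) is Riesz' theorem. The identities
in (\ref{eq:H}) and (\ref{eq:S}) follow from Plancherel's theorem, and so does
(\ref{eq:diff}), because $\int_\R|1-e^{2\pi i\tau r}|^2r^{-2}dr=4\pi^2|\tau|$.
We pass from $\F$ to its closure $E$ by continuity in (\ref{eq:H}) and
(\ref{eq:S}), and by Fatou's lemma in (\ref{eq:diff}).
$\Box$

\medskip
If $w\in E$ vanishes on $Q_-$, then integrating only over $s<0<t$ in
(\ref{eq:diff}) gives
\begin{equation}\label{eq:hardy}
\iint_{Q_+}\frac{w^2}{t}\,dx\,dt<\infty .
\end{equation}

\section{An auxiliary lemma on half-lines.}

\begin{lemma}\label{lem:vanish}
Let $z\in E$, and assume either that $I=(-\infty,0)$, or that $I=(0,\infty)$ and
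$z=0$ on $Q_-$. Suppose that $G\in L^{p'}(\Omega\times I,\R^n)$ satisfies
\[
\partial_tz=\nabla\cdot G\ \mbox{ in $\D'(\Omega\times I)$},\qquad
G\cdot\nabla z\ge0\ \mbox{ a.e.\ in $\Omega\times I$}.
\]
Then $z=0$ on $\Omega\times I$.
\end{lemma}
{\bf Proof.}
Let $\Theta(s)=\sqrt{1+s^2}-1$. Then $0\le\Theta(s)\le|s|$, $\Theta'(0)=0$,
$|\Theta'|\le1$ and $0<\Theta''\le1$. We first show that
\[
m(t)=\int_\Omega\Theta(z(x,t))\,dx
\]
agrees a.e.\ on $I$ with a non-increasing function.

Fix $0\le\eta\in\D(I)$, and let $z_\epsilon$ and $G_\epsilon$ be mollifications
in $t$, with $G$ extended by zero. Then $\partial_tz_\epsilon\in L^p(Q)$, and
for small $\epsilon$
\[
\iint(\partial_tz_\epsilon)\,\phi=-\iint G_\epsilon\cdot\nabla\phi
\]
for all $\phi\in\D(Q)$ supported in $\Omega\times\mathrm{supp}\,\eta$. Since
$z\in E$, there are $\Phi_j\in\F$ with $\Phi_j\to z_\epsilon$ a.e.\ and
$\nabla\Phi_j\to\nabla z_\epsilon$ in $L^p$. Take $\phi=\eta\,\Theta'(\Phi_j)$.
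These functions converge boundedly a.e.\ to $\eta\,\Theta'(z_\epsilon)$, and
their gradients converge in $L^p$. Letting $j\to\infty$ and integrating by parts
in $t$, we obtain
\[
\iint\eta'\,\Theta(z_\epsilon)
=\iint\eta\,\Theta''(z_\epsilon)\,G_\epsilon\cdot\nabla z_\epsilon .
\]
As $\epsilon\to0$ we have $z_\epsilon\to z$ and $\nabla z_\epsilon\to\nabla z$
in $L^p$, and $G_\epsilon\to G$ in $L^{p'}$. Since $\Theta$ is Lipschitz and
$\Theta''$ is bounded and continuous, it follows that
\[
\int_I\eta'm\,dt=\iint\eta\,\Theta''(z)\,G\cdot\nabla z\ge0 .
\]
Thus $m'\le0$ in $\D'(I)$, as claimed.

If $z$ does not vanish on $\Omega\times I$, there are therefore $c>0$ and
$t_0\in I$ such that $m(t)\ge c$ for a.e.\ $t\in I$ with $t<t_0$. But
$m(t)\le\int_\Omega|z(x,t)|\,dx$, so H\"older's inequality gives, in the two
cases respectively,
\[
\int_{-\infty}^0m^p\,dt\le|\Omega|^{p-1}\|z\|_p^p<\infty,\qquad
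\int_0^\infty\frac{m^2}{t}\,dt\le|\Omega|\iint_{Q_+}\frac{z^2}{t}<\infty,
\]
the latter by (\ref{eq:hardy}). In either case we have a contradiction.
$\Box$

\section{Parabolic equations.}
We assume that $A:Q_+\times\R^n\to\R^n$ is measurable in $(x,t)$ and continuous
in $\xi$, and that for a.e.\ $(x,t)$ and all $\xi,\zeta\in\R^n$
\begin{subequations}\label{eq:A}
\begin{align}
(A(x,t,\xi)-A(x,t,\zeta))\cdot(\xi-\zeta)&\ge0,\label{eq:mon}\\
A(x,t,\xi)\cdot\xi&\ge\lambda|\xi|^p-h(x,t),\label{eq:coer}\\
|A(x,t,\xi)|&\le\Lambda|\xi|^{p-1}+k(x,t),\label{eq:growth}
\end{align}
\end{subequations}
where $\lambda,\Lambda>0$, $h\in L^1$ and $k\in L^{p'}$. These are conditions
1--5 of \cite{F2}, except that (\ref{eq:mon}) need not be strict.

\subsection{Homogeneous data on the whole cylinder.}

\begin{theorem}\label{th:whole}
Let $a:Q\times\R^n\to\R^n$ satisfy the above conditions, with $Q$ in place of
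$Q_+$. Then the operator $T:E\to E^*$ given by
\[
\langle Tw,\phi\rangle=\langle Sw,\phi\rangle
+\iint_Qa(x,t,\nabla w)\cdot\nabla\phi
\]
is onto.
\end{theorem}
{\bf Proof.}
The operator $T$ is monotone by (\ref{eq:S}) and (\ref{eq:mon}), and
hemicontinuous by (\ref{eq:growth}) and dominated convergence. Define
$J:E\to E^*$ by
$\langle Jw,\phi\rangle=\iint_Q\partial_-^{1/2}w\,\partial_-^{1/2}\phi$.
For $0<\epsilon\le1/2$, the operator $T+\epsilon J$ is monotone and
hemicontinuous. It is also coercive, since
\[
\langle(T+\epsilon J)w,w\rangle\ge\lambda\|\nabla w\|_p^p+\epsilon[w]^2-\|h\|_1 .
\]
Given $F\in E^*$, the Browder--Minty theorem thus provides $w_\epsilon\in E$
with $Tw_\epsilon+\epsilon Jw_\epsilon=F$.

Put $\alpha=\|\nabla w_\epsilon\|_p$ and $\beta=[w_\epsilon]$. We test the
equation with $w_\epsilon$ and with $-\Hi w_\epsilon$. By (\ref{eq:H}),
(\ref{eq:S}) and (\ref{eq:A}), this gives
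\begin{align*}
\alpha^p&\le C(1+\alpha+\beta),\\
\beta^2&\le\epsilon\beta^2+C(\alpha^{p-1}+1)\alpha+C(\alpha+\beta),
\end{align*}
with $C$ independent of $\epsilon$. Inserting the first inequality in the second,
we find $\alpha^p+\beta^2\le C(1+\alpha+\beta)$. Hence $w_\epsilon$ is bounded
in $E$.

Along a sequence $\epsilon\to0$ we then have $w_\epsilon\to w$ weakly in $E$,
while $Tw_\epsilon=F-\epsilon Jw_\epsilon\to F$ in norm. For every $v\in E$, the
inequality $\langle Tv-Tw_\epsilon,v-w_\epsilon\rangle\ge0$ becomes
$\langle Tv-F,v-w\rangle\ge0$ in the limit. Following Minty, take $v=w\pm s\phi$
with $s>0$, divide by $s$ and let $s\to0$. This gives $Tw=F$.
$\Box$

\subsection{Non-homogeneous initial-boundary values.}
We recall the remaining spaces of \cite{F2}.

\begin{definition}
The spaces $\F_{0,0}(Q_+)$, $B^{1,1/2}_{0,0}(Q_+)$ and
$B^{1,1/2}_{\cdot,0}(Q_+)$ consist of the functions on $Q_+$ whose extensions by
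zero lie in $\F$, $E$ and $B^{1,1/2}_{\cdot,\cdot}(Q)$, respectively.

The space $B^{1,1/2}_{0,\cdot}(Q_+)$ consists of the restrictions to $Q_+$ of
elements of $E$, with the norm
\[
\|u\|_{L^p(Q_+)}+\|\nabla u\|_{L^p(Q_+)}+
\Big(\iiint_{\Omega\times\R_+\times\R_+}\frac{|u(x,t)-u(x,s)|^2}{|t-s|^2}
\,dx\,ds\,dt\Big)^{1/2}.
\]

The space $B_I(Q_+)$ consists of those
$u\in B^{1,1/2}_{0,\cdot}(Q_+)\cap C_b([0,\infty),L^2(\Omega))$ for which
\begin{equation}\label{eq:BI}
\Big|\iint_{Q_+}u\,\partial_t\Phi\Big|\le C\|\nabla\Phi\|_p,
\quad\Phi\in\F_{0,0}(Q_+),
\end{equation}
with some constant $C$. Finally,
$X^{1,1/2}(Q_+)=B^{1,1/2}_{\cdot,0}(Q_+)+B_I(Q_+)$.
\end{definition}

Functions in the first three spaces are identified with their extensions by
zero. By (\ref{eq:diff}), restriction is a bounded map from $E$ to
$B^{1,1/2}_{0,\cdot}(Q_+)$, and this is all we need to know about the norm of the
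latter space.

\begin{theorem}[Fontes]\label{th:main}
For every $f\in B^{1,1/2}_{0,\cdot}(Q_+)^*$ and $g\in X^{1,1/2}(Q_+)$ there is
exactly one $u\in X^{1,1/2}(Q_+)$ such that $u-g\in B^{1,1/2}_{0,0}(Q_+)$ and
$\partial_tu-\nabla\cdot A(x,t,\nabla u)=f$ in $\F'_{\cdot,\cdot}(Q_+)$, that is,
\begin{equation}\label{eq:weak}
\iint_{Q_+}\big(-u\,\partial_t\Phi+A(x,t,\nabla u)\cdot\nabla\Phi\big)
=\langle f,\Phi\rangle,\quad\Phi\in\F_{0,0}(Q_+).
\end{equation}
Uniqueness holds even if (\ref{eq:weak}) is required only for $\Phi\in\D(Q_+)$.
\end{theorem}
{\bf Proof.}
{\em Existence.} Write $g=g_1+g_2$ with $g_1\in B^{1,1/2}_{\cdot,0}(Q_+)$ and
$g_2\in B_I(Q_+)$. By (\ref{eq:BI}) and the Hahn--Banach theorem, there is
$G_2\in L^{p'}(Q_+,\R^n)$ with
$\iint_{Q_+}g_2\,\partial_t\Phi=\iint_{Q_+}G_2\cdot\nabla\Phi$ for all
$\Phi\in\F_{0,0}(Q_+)$. Define $F\in E^*$ by
\[
\langle F,\phi\rangle=\langle f,\phi|_{Q_+}\rangle-\langle Sg_1,\phi\rangle
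+\iint_{Q_+}G_2\cdot\nabla\phi .
\]
Since $g_1=0$ on $Q_-$, we have
\begin{align}
\langle F,\Phi\rangle&=0,&&\Phi\in\D(Q_-),\label{eq:past}\\
\langle F,\Phi\rangle&=\langle f,\Phi\rangle+\iint_{Q_+}g\,\partial_t\Phi,
&&\Phi\in\F_{0,0}(Q_+).\label{eq:future}
\end{align}
Next put
\[
a(x,t,\xi)=\begin{cases}A(x,t,\xi+\nabla g(x,t)),&t>0,\\
|\xi|^{p-2}\xi,&t<0.\end{cases}
\]
Since $\nabla g\in L^p(Q_+)$, this field satisfies the hypotheses of
Theorem \ref{th:whole}. Only (\ref{eq:coer}) for $t>0$ needs checking, and there
Young's inequality gives
\begin{align*}
a\cdot\xi&\ge\lambda|\xi+\nabla g|^p-h
-\big(\Lambda|\xi+\nabla g|^{p-1}+k\big)|\nabla g|\\
&\ge2^{-p}\lambda|\xi|^p-h-C\big(|\nabla g|^p+|k|^{p'}\big).
\end{align*}
So there is $w\in E$ with $Tw=F$.

By (\ref{eq:past}), $\partial_tw=\nabla\cdot(|\nabla w|^{p-2}\nabla w)$ in
$\D'(Q_-)$. Lemma \ref{lem:vanish} with $I=(-\infty,0)$ shows that $w=0$ on
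$Q_-$, which means that $w\in B^{1,1/2}_{0,0}(Q_+)$. Hence
$u=g+w=(g_1+w)+g_2$ lies in $X^{1,1/2}(Q_+)$. For $\Phi\in\F_{0,0}(Q_+)$, the
identity $\langle Tw,\Phi\rangle=\langle F,\Phi\rangle$ is, by (\ref{eq:future}),
exactly (\ref{eq:weak}).

{\em Uniqueness.} Let $u_1$ and $u_2$ be two solutions. Then $z=u_1-u_2$ belongs
to $B^{1,1/2}_{0,0}(Q_+)$, so $z\in E$ and $z=0$ on $Q_-$. Moreover
$\partial_tz=\nabla\cdot G$ in $\D'(Q_+)$, where
\[
G=A(x,t,\nabla u_1)-A(x,t,\nabla u_2)\in L^{p'}(Q_+,\R^n),
\]
and $G\cdot\nabla z\ge0$ by (\ref{eq:mon}). Lemma \ref{lem:vanish} with
$I=(0,\infty)$ gives $z=0$.
$\Box$

\begin{thebibliography}{99}
\bibitem{AL} H.~W.~Alt and S.~Luckhaus, {\em Quasilinear elliptic-parabolic
differential equations}, Math. Z. 183 (1983), 311--341.
\bibitem{AB} P.~Auscher and K.~Baadi, {\em Fundamental solutions for parabolic
equations and systems: universal existence, uniqueness, representation},
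arXiv:2412.18436.
\bibitem{AE} P.~Auscher and M.~Egert, {\em A universal variational framework for
parabolic equations and systems}, arXiv:2211.17000.
\bibitem{BM} D.~Blanchard and F.~Murat, {\em Renormalised solutions of nonlinear
parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc.
Edinburgh Sect. A 127 (1997), 1137--1152.
\bibitem{F1} M.~Fontes, {\em A monotone operator method for elliptic-parabolic
equations}, Comm. Partial Differential Equations 25 (2000), 681--702.
\bibitem{F2} M.~Fontes, {\em Initial-boundary value problems for parabolic
equations}, Ann. Acad. Sci. Fenn. Math. 34 (2009), 583--605; arXiv:0809.3391.
\bibitem{K} S.~Kaplan, {\em Abstract boundary value problems for linear parabolic
equations}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 395--419.
\bibitem{R} M.~Riesz, {\em Sur les fonctions conjugu\'ees}, Math. Z. 27 (1928),
218--244.
\bibitem{Z} E.~Zeidler, {\em Nonlinear Functional Analysis and its Applications
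II/B: Nonlinear Monotone Operators}, Springer, New York, 1990.
\end{thebibliography}
\end{document}
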